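\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[left=3cm,top=3cm,right=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\AC}{\mathcal{AC}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title[Acquaintance time of random graphs: a short proof]{Acquaintance time of random graphs at the connectivity threshold: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dudek and Pra\l{}at proved that, asymptotically almost surely, the first connected graph in the random graph process has acquaintance time $O(n)$. We give a short proof, with the explicit bound $18n$. The strategy is to call a team of agents, one by one, to one end of a long path, and then to call them in the same order to the other end. The same method gives the bound $O(\log n/p)$ for $G(n,p)$ everywhere above the connectivity threshold, with no appeal to Hamiltonicity.
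\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note concerns a process defined by Benjamini, Shinkar, and Tsur~\cite{bst}. Each vertex of a finite connected graph $G=(V,E)$ holds one \emph{agent}. A \emph{round} consists of selecting a matching of $G$ and exchanging the two agents on each of its edges. Two agents are \emph{acquainted} once they have stood on adjacent vertices, either initially or after some round. The \emph{acquaintance time} $\AC(G)$ is the least number of rounds in which every pair can be acquainted.

A single position acquaints at most $|E|$ pairs, so $\AC(G)\ge \binom n2/|E|-1$, where $n=|V|$. In the other direction, Angel and Shinkar~\cite{AS} proved that $\AC(G)=O(n^{3/2})$ for every connected graph, improving on bounds from~\cite{bst,KMP}.

\bigskip

In the \emph{binomial random graph} $G(n,p)$, each pair from $\{1,\dots,n\}$ is an edge independently with probability $p=p(n)$. We write \emph{a.a.s.}\ (asymptotically almost surely) for ``with probability $1-o(1)$ as $n\to\infty$''. Logarithms are natural. The count above shows that a connected $G(n,p)$ with $p=o(1)$ typically needs $\Omega(1/p)$ rounds, and it was conjectured in~\cite{bst} that this is correct up to a polylogarithmic factor. Kinnersley, Mitsche, and Pra\l{}at~\cite{KMP} confirmed this above the threshold for Hamiltonicity. Dudek and Pra\l{}at~\cite{DP} closed the remaining gap, obtaining the following.

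\begin{theorem}\label{thm:gnp}
If $pn-\log n\to\infty$ and $G\in G(n,p)$, then a.a.s.
$$
\AC(G)=O\left(\frac{\log n}{p}\right).
$$
\end{theorem}

Their main result is a hitting time theorem. Order the $N=\binom n2$ edges of $K_n$ uniformly at random, and let $\G(n,m)$ be the spanning subgraph formed by the first $m$ of them. The sequence $(\G(n,m))_{m=0}^N$ is the \emph{random graph process}. The next theorem appears in~\cite{DP} with $O(n)$ in place of $18n$.

\begin{theorem}\label{thm:process}
Let $M$ be the least $m$ for which $\G(n,m)$ is connected. Then a.a.s.
$$
\AC(\G(n,M))\le 18n.
$$
\end{theorem}

Our purpose is to give simple and complete proofs of both theorems. The argument in~\cite{DP} builds a spanning tree of a special shape, with every vertex within distance two of a long path. This takes several stages of edge exposure, concentration inequalities, a transfer between the two random models, and an analysis of where the last isolated vertices become attached. In our proof any spanning tree containing the path will do, and the path comes from one union bound.

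The closest earlier argument is in~\cite{bst}. There, first for expanders and then for general connected graphs with a long path, the agents are divided into teams, and the teams are routed onto the path and acquainted on it. (Teams are used similarly for hypergraphs in~\cite{DP}.) Together with a path of linear length in the random graph, that argument already yields the bound $O(n)$ in Theorem~\ref{thm:process}, although we have not seen this pointed out. It rests on two separate tools. One is a theorem on routing between arbitrary vertex sets of a tree~\cite[Claim~2.1]{bst}, proved by an induction that compares the subtrees spanned by the two sets and may reverse time. The other is an acquaintance strategy for paths.

We keep the long path and the teams, but need neither tool. A single move, calling an agent to an end of the path, both transports the agents and makes them meet. This observation, Lemma~\ref{lem:team}, is the main new point of the note.

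\bigskip

The only result that we use without proof is the classical connectivity threshold of Erd\H{o}s and R\'enyi~\cite{ER} (see also~\cite{bol}): a.a.s.\ $M=(1/2+o(1))\,n\log n$, and $G(n,p)$ is a.a.s.\ connected if $pn-\log n\to\infty$. For Theorem~\ref{thm:process} we need only that a.a.s.\ $M\ge 36n$.

\bigskip

Section~\ref{sec:paths} supplies the long path. Section~\ref{sec:graphs} describes the strategy and proves Theorem~\ref{thm:process}. Section~\ref{sec:dense} proves Theorem~\ref{thm:gnp}, including the range for which~\cite{DP} relies on~\cite{KMP}. Section~\ref{sec:remarks} contains some closing comments.

\section{Existence of long paths}\label{sec:paths}

For a real number $s>0$, a graph is \emph{$s$-joined} if it has an edge between every two disjoint sets of at least $s$ vertices each. The following depth first search lemma is standard. It is due to Ben-Eliezer, Krivelevich, and Sudakov~\cite{BKS}; see also~\cite{DP2}.

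\begin{lemma}\label{lem:dfs}
Every $s$-joined graph has a path that misses fewer than $2s$ vertices.
\end{lemma}

\begin{proof}
We maintain a partition of the vertices into a path $P$, possibly empty, and two sets $U$ and $W$ with no edge between them. Initially all vertices are in $U$. While $|U|>|W|$, do the following. If $P$ is empty, move any vertex of $U$ to $P$. If the last vertex of $P$ has a neighbour in $U$, move that neighbour to the end of $P$. Otherwise, move the last vertex of $P$ to $W$. Each move lowers $|U|-|W|$ by exactly one, so we stop with $|U|=|W|$. As the graph is $s$-joined, this common size is less than $s$.
\end{proof}

\begin{corollary}\label{cor:path}
A.a.s.\ $\G(n,36n)$ has a path that misses fewer than $n/3$ vertices.
\end{corollary}

\begin{proof}
Fix disjoint sets $U,W$ of size at least $n/6$. At least $n^2/36\ge N/18$ edges of $K_n$ run between them. Given that none of these has appeared so far, the next edge of the process is one of them with probability at least $1/18$. There are at most $3^n$ choices of $(U,W)$, so $\G(n,36n)$ fails to be $(n/6)$-joined with probability at most
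$$
3^n(1-1/18)^{36n}\le (3/e^2)^n=o(1).
$$
Now apply Lemma~\ref{lem:dfs}.
\end{proof}

\section{Random graphs}\label{sec:graphs}

Let $v$ be a vertex of a tree $T$. To \emph{call} an agent to $v$ is to walk her along the path in $T$ from her current vertex to $v$, swapping her with each agent on the way. During a call, every other agent either stays in place or moves exactly one step away from $v$.

One call may take nearly $n$ rounds, but successive calls can be overlapped by keeping them two rounds apart. This spacing is familiar from parallel insertion sort~\cite[Section~5.3.4]{Knuth} and from the routing arguments in~\cite{BRS,bst}.

\begin{lemma}\label{lem:calls}
In a tree on $n$ vertices, any sequence of at most $n$ calls to the same vertex $v$ can be carried out in $3n$ rounds. Each agent makes the same swaps, with the same partners and in the same order, as when the calls are made one after another.
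\end{lemma}

\begin{proof}
List the swaps that occur when the calls are made one after another. Say that an edge has \emph{level} $d$ if its ends are at distances $d-1$ and $d$ from $v$. Each call uses edges of strictly decreasing levels. Assign the swap of the $i$th call at level $d$, if there is one, to round
$$
n+2i-d\in\{1,\dots,3n\}.
$$
Consider two swaps that share a vertex, where $(i,d)$ precedes $(i',d')$ in the list. Either $i'=i$ and $d'<d$, or $i'\ge i+1$ and $d'\le d+1$. In both cases $2i'-d'>2i-d$. Hence each round is a matching, and at every vertex the swaps occur in their original order. By induction along the list, each swap involves the same two agents as before.
\end{proof}

We may therefore reason about calls one at a time. Note that two agents who swap are acquainted.

\begin{lemma}\label{lem:team}
Let $G$ be a connected graph on $n$ vertices containing a path $(v_1,\dots,v_k)$. From any position, any $k$ agents $a_1,\dots,a_k$ can be acquainted with one another in $6n$ rounds.
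\end{lemma}

\begin{proof}
Extend the path to a spanning tree $T$, and make two passes in $T$:
\begin{center}
\emph{call $a_1,\dots,a_k$ in turn to $v_k$; then call $a_1,\dots,a_k$ in turn to $v_1$.}
\end{center}
By Lemma~\ref{lem:calls}, this takes at most $6n$ rounds.

Root $T$ at $v_1$, and let $T_j$ be the subtree formed by $v_j$ and its descendants. In the first pass only $k-j$ calls follow that of $a_j$. She therefore ends this pass within distance $k-j$ of $v_k$ in $T$, and hence in $T_j$. In the second pass the calls of other agents can only move her away from the root, so she is still in $T_j$ when her turn comes.

We claim that after $j$ calls of the second pass, the agents $a_j,\dots,a_1$ occupy $v_1,\dots,v_j$, in this order, and are pairwise acquainted. This is clear for $j=1$. Suppose that it holds for $j-1$. Agent $a_j$ first walks inside $T_j$ to $v_j$, which does not disturb $a_{j-1},\dots,a_1$. She then walks through $v_{j-1},\dots,v_1$, swapping with each of them and shifting each one place along the path. This proves the claim, and the case $j=k$ is the lemma.
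\end{proof}

\begin{corollary}\label{cor:linear}
If a connected graph $G$ on $n$ vertices has a path that misses at most $n/3$ vertices, then $\AC(G)\le 18n$.
\end{corollary}

\begin{proof}
Let the path have $k$ vertices. Choose three disjoint sets of $n-k$ agents each, and apply Lemma~\ref{lem:team} to their three complements in turn. Any two agents lie together in at least one of these complements.
\end{proof}

The main theorem follows at once.

\begin{proof}[Proof of Theorem~\ref{thm:process}]
A.a.s.\ $M\ge 36n$, so a.a.s.\ $\G(n,M)$ contains the path given by Corollary~\ref{cor:path}. The graph $\G(n,M)$ is connected by definition, and Corollary~\ref{cor:linear} applies.
\end{proof}

\section{Denser random graphs}\label{sec:dense}

When $p$ is much larger than $\log n/n$, Theorem~\ref{thm:gnp} asks for a sublinear bound. Here we follow the idea of~\cite{KMP}: cut a path into short blocks, move the agents inside their blocks, and let independent random edges acquaint agents from different blocks. The path in~\cite{KMP} is Hamiltonian. For us Lemma~\ref{lem:dfs} is enough, because Lemma~\ref{lem:team} takes care of the agents left off the path.

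\begin{proof}[Proof of Theorem~\ref{thm:gnp}]
Put $q=p/2$, $s=\lceil 3\log n/q\rceil$ and $k=2s$. Then $k=O(\log n/p)$ and $(1-q)^s\le n^{-3}$. We show that a.a.s.\ $\AC(G)\le 36k$.

Suppose first that $n<2k$. The graph $G$ is a.a.s.\ connected, and it fails to be $(n/6)$-joined with probability at most $3^n e^{-pn^2/36}=o(1)$. By Lemma~\ref{lem:dfs} and Corollary~\ref{cor:linear}, a.a.s.\ $\AC(G)\le 18n<36k$.

Now suppose that $n\ge 2k$. Since $2q-q^2\le p$, we may assume that $G\supseteq G_1\cup G_2$, where $G_1,G_2\in G(n,q)$ are independent. The probability that $G_1$ is not $s$-joined is at most $n^{2s}(1-q)^{s^2}\le n^{-s}=o(1)$. Fix an $s$-joined $G_1$. By Lemma~\ref{lem:dfs}, it has a path that misses a set $R$ of fewer than $k$ vertices. This path has more than $k$ vertices, so we can cut it into subpaths, called \emph{blocks}, each with between $k$ and $2k$ vertices.

In a block with $b$ vertices, call the agent on the last vertex to the first vertex, and do this $b$ times in all. Each call shifts the agents of the block cyclically. Thus every agent of the block is called once, and during her call she visits all its vertices and swaps with all its other agents. By Lemma~\ref{lem:calls}, this can be done in all blocks simultaneously in $6k$ rounds. The agents on $R$ stand still. The whole schedule depends only on $G_1$.

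Consider an agent $x$ in a block $B$ and an agent $y$ outside $B$. Since $x$ visits every vertex of $B$ and $y$ never enters $B$, together they occupy at least $k$ distinct pairs of vertices. The probability that none of these pairs is an edge of $G_2$ is at most $(1-q)^k\le n^{-6}$. By the union bound, a.a.s.\ every two agents are now acquainted, except possibly when both are on $R$.

Assume that this holds and that $R\neq\emptyset$, and fix a block $B$. Each agent on $R$ has met the agents of $B$ without moving, so each vertex of $R$ has a neighbour in $B$. Hence $G[B\cup R]$ is connected. It has at most $3k$ vertices and contains a path on $|R|$ vertices. By Lemma~\ref{lem:team}, the agents on $R$ can be acquainted in $18k$ further rounds, for a total of at most $24k$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Dudek and Pra\l{}at also study $r$-uniform hypergraphs, where every $k$-tuple of agents must at some time share an edge, and they ask for a hitting time result in that setting. For $k=2$ the problem is the graph problem on the underlying graph, in which two vertices are adjacent if some hyperedge contains both. A uniformly random $r$-set contains a uniformly random pair, so at least a $1/18$ fraction of all $r$-sets meet both $U$ and $W$ in the proof of Corollary~\ref{cor:path}. That proof therefore applies to the underlying graph of the random hypergraph process. For fixed $r$, this process a.a.s.\ becomes connected after $(1/r+o(1))\,n\log n$ steps~\cite{Poole}, so at that moment $18n$ rounds a.a.s.\ suffice for pairs. We do not treat $k\ge3$ here.

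We have not tried to optimize the constant $18$. The order of the bound, however, is the best possible if only meetings along a fixed spanning tree are counted, since at most $n-1$ of these occur per round. The graph $\G(n,M)$ has about $\frac12 n\log n$ edges, and counting gives only $\AC(\G(n,M))=\Omega(n/\log n)$. Our argument does not narrow this gap.

\end{document}
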